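\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qalg}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rSO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
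\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}[introtheorem]
\numberwithin{equation}{section}

\title[K3 surfaces of CM type over totally real fields]{K3 surfaces of CM type:
finiteness over totally real fields and optimal discriminant bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to geometric isomorphism, only finitely many K3 surfaces of
CM type have a model over a totally real field or a CM field, with no restriction
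on its degree. The same holds over extensions of degree at most $n$ of totally real
fields. The number of such surfaces is polynomial in $n$, and their N\'eron--Severi
discriminants are $O(n^{2+\eps})$. The exponent $2$ is optimal in every even Picard rank.
We also find the order of magnitude of the least degree of a field of definition
of a K3 surface with complex multiplication by an arbitrary order.
\end{abstract}

\maketitle

\section{Introduction}

Orr and Skorobogatov \cite[Theorem~B]{OS} proved that a bound on the degree of a
field of definition confines K3 surfaces of CM type to a finite set of
$\Qalg$-isomorphism classes. They reduce the problem to abelian varieties
and apply Tsimerman's lower bound for Galois orbits.
We work directly with the transcendental lattice. This makes the theorem
quantitative, and it shows that the degree can be replaced by a much smaller invariant.
For a number field $k$ put
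\[ \nu(k)=\frac{[k:\Q]}{\max_{k_0\subset k} r_1(k_0)}, \]
where $r_1(k_0)$ is the number of real places of the subfield $k_0$.
Thus $\nu(k)$ is at most the degree of $k$ over any totally real subfield.
In particular $\nu(k)\le[k:\Q]$, while $\nu(k)\leq 2$ if $k$ is totally real or a CM field.

\begin{introtheorem}\label{A}
The K3 surfaces of CM type that have a model over some number field $k$ with
$\nu(k)\le n$ lie in $O(n^{80})$ isomorphism classes over $\Qalg$.
\end{introtheorem}

Let $\Q^{\rm tr}$ be the field of all totally real algebraic numbers.
The field $\Q^{\rm tr}(\sqrt{-1})$ contains all CM fields and
the maximal abelian extension $\Q^{\rm ab}$ of $\Q$.

\begin{introcorollary}\label{A1}
Up to $\Qalg$-isomorphism, the K3 surfaces and abelian surfaces of CM type
defined over extensions of $\Q^{\rm tr}$ of degree at most $n$ are finite in number.
In particular, only finitely many are defined over $\Q^{\rm ab}$.
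\end{introcorollary}

The prototype is Chowla's theorem \cite{Ch} that the number of classes per genus of
definite binary quadratic forms tends to infinity. Kawaguchi and Pazuki \cite{KP}
have recently found other infinite extensions of $\Q$ with finitely many CM moduli
of abelian varieties, using a Northcott condition on heights.
The theorem of Orr and Skorobogatov has also been extended to hyper-K\"ahler
varieties, still in bounded degree, by Fu, Li, Takamatsu and Zou \cite{FLTZ}.

A conjecture of Shafarevich \cite{Sha} asks for a bound on the N\'eron--Severi
discriminant of a K3 surface in terms of $[k:\Q]$. In the CM case the existence
of a bound is \cite[Corollary~B.1]{OS}. We determine the best exponent.

\begin{introtheorem}\label{B}
If $X$ is a K3 surface of CM type over a number field $k$, then
\[ \lvert\disc\NS(X_{\Qalg})\rvert\ll_\eps \nu(k)^{2+\eps}\le [k:\Q]^{2+\eps}. \]
For each $\rho\in\{2,4,\dots,20\}$ there are such surfaces of geometric Picard rank $\rho$
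and arbitrarily large discriminant with $\lvert\disc\NS(X_{\Qalg})\rvert\gg[k:\Q]^2$.
\end{introtheorem}

Both theorems rest on an estimate for the least degree $\delta(X)$ of a number
field over which $X$ has a model. Let $T(X)$ be the transcendental lattice, and let
$D(X)$ be the absolute value of the discriminant of the lattice of Hodge classes
in $\bigwedge^2T(X)$.

\begin{introtheorem}\label{C}
Every K3 surface $X$ of CM type satisfies
\[ D(X)^{1/2-\eps}\ll_\eps\delta(X)\ll_\eps D(X)^{1/2+\eps}. \]
\end{introtheorem}

The closest earlier result is due to Valloni \cite{V2}, following work of Sch\"utt
\cite{Schu} in Picard rank $20$. Assuming that the Hodge endomorphisms of $T(X)$
form a \emph{maximal} order, Valloni expressed $\delta(X)$, up to a bounded factor,
in terms of a relative class number and an Euler function. He deduced the theorem
of Orr and Skorobogatov for those surfaces. We use his descent argument; the new point
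in Theorem~\ref{C} is that the order is arbitrary. The definition of $D(X)$ and
the shape of the theorem are modelled on the comparison of the volume and the
discriminant of a torus orbit by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}.

Finally, let $\mathcal N(n)$ be the number of $\Qalg$-isomorphism classes of K3 surfaces
of CM type with $\delta(X)\le n$. This is the number shown to be finite in \cite{OS}.

\begin{introtheorem}\label{D}
For $n\geq 2$ we have
\[ n^{28/5}/\log n\ll \mathcal N(n)\ll_\eps n^{61/5+\eps}. \]
The surfaces of Picard rank at least $18$ contribute $n^{3+o(1)}$ to $\mathcal N(n)$.
\end{introtheorem}

So the cubic growth familiar from CM elliptic curves persists in the two highest
Picard ranks, but fails in general. We have not determined the exact
growth exponent of $\mathcal N(n)$, and we do not expect $80$ to be optimal in
Theorem~\ref{A}.

Section~\ref{sec:disc} shows how $D(X)$ controls the lattice $T(X)$.
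Theorem~\ref{C} is proved in Section~\ref{sec:fields}.
In Section~\ref{sec:real} we prove the upper bound in Theorem~\ref{B},
using the bound for $2$-torsion in class groups of Bhargava, Shankar, Taniguchi,
Thorne, Tsimerman and Zhao \cite{BST}. Section~\ref{sec:count} gives
Theorem~\ref{A}, its corollary and the upper bounds in Theorem~\ref{D}.
The lower bounds in Theorems \ref{B} and~\ref{D} are proved in Section~\ref{sec:lower}.

All K3 surfaces are projective and all number fields are subfields of $\C$.
Implied constants depend at most on $\eps>0$, which may change from line to line.
We write $D_F$, $h_F$ and $h_2(F)$ for the absolute discriminant of a number field $F$,
its class number and the order of $\Cl(F)[2]$. The number of primes dividing
an integer $a\geq1$ is $\omega(a)$ and their product is $\rad(a)$.
We freely use the divisor bound: $O(1)^{\omega(a)}\ll a^\eps$, and a field of bounded degree
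has $\ll a^\eps$ integral ideals of norm dividing $a$.

\section{The Hodge discriminant}\label{sec:disc}

This section defines $D(X)$ and compares $T(X)$ with a sublattice that is
stable under the maximal order of a totally real field.

\subsection{Definitions}

Let $X$ be a complex K3 surface of CM type, that is, with commutative Mumford--Tate group.
Let $T=T(X)\subset H^2(X,\Z(1))$ and $V=T\otimes\Q$, with intersection form $(\ ,\ )$.
Dual lattices are taken with respect to this form. Put
\[ \Delta=[T^\vee:T]=\lvert\disc\NS(X)\rvert. \]
By a theorem of Zarhin \cite{Za}, the Hodge endomorphisms of $V$ form a CM field $E$,
we have $\dim_EV=1$, and the adjoint of $x\in E$ is $\bar x$.
We embed $E$ in $\C$ by its action on $V^{1,-1}$. The Hodge structure is determined by
this embedding and the action of $E$. Let $F$ be the maximal totally real subfield
of $E$, and let $m=[F:\Q]$. Then $m\le10$ and $X$ has Picard rank $\rho=22-2m$.
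We write $\tr$ and $\Nm$ for the trace and norm from $F$ to $\Q$, $\fD$ for the
different of $F$, and $\fd$ for the discriminant of $E/F$.
A superscript $\pm$ denotes the elements with $\bar x=\pm x$. Put
\[ J=\{x\in E: xT^\vee\subset T\},\qquad M=J^-. \]
The group $J$ has finite index in $\cO_E$ and is closed under multiplication.
It is stable under conjugation, since its defining condition reads $(xT^\vee,T^\vee)\subset\Z$.
If $\gamma_1,\dots,\gamma_m$ is a basis of $M$, the \textbf{Hodge discriminant} of $X$
is the positive integer
\[ D=D(X)=\lvert\det(\tr(\gamma_i\gamma_j))\rvert. \]
This agrees with the introduction: $\bigwedge^2T$ is the lattice of
skew-adjoint maps $T^\vee\to T$, its Hodge classes form $M$, and its natural
pairing restricts to $-\tr(\gamma\gamma')$.
If $m=1$, then $M=\bigwedge^2T$ and $D=\Delta$.

The summands of $\cO_F\oplus\cO_E^-$ are orthogonal for the trace form, and their sum
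contains $2\cO_E$. Comparing discriminants, we get
\begin{equation}\label{eq:D}
D=2^a\,[\cO_E^-:M]^2\,D_E/D_F,\qquad a\in\Z,\quad |a|\le 2m.
\end{equation}
Since $D_E=D_F^2\Nm\fd$, it follows that $D_E\ll D^2$ and that $E$ is unramified
at all $p\nmid 2D$.

\subsection{Two divisibility relations}

Let $B\colon V\times V\to F$ be the symmetric $F$-bilinear form with $\tr B(x,y)=(x,y)$.
Put $L=\cO_FT^\vee$ and $\Lambda=L^\vee$. These are $\cO_F$-modules, and
\[ \Lambda\subset T\subset T^\vee\subset L. \]
As $[L:T^\vee]=[T:\Lambda]$, we have
\begin{equation}\label{eq:indices}
[L:T]=\Delta\,[T:\Lambda],\qquad [L:\Lambda]=\Delta\,[T:\Lambda]^2.
\end{equation}
Let $\fb\subset\cO_F$ be the annihilator of $L/\Lambda$.

\begin{lemma}\label{gauss}
Let $P\in F[x_1,\dots,x_d]$ be non-zero of degree at most $4$, and let $\fv$ be the
fractional ideal generated by $P(\Z^d)$. If $a\in\Q$ and $a\Nm(P(x))\in\Z$ for all
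$x\in\Z^d$, then $40!\,a\Nm\fv\in\Z$.
\end{lemma}

\begin{proof}
The polynomial $a\Nm(P)$ is integer-valued of degree at most $40$. Expanding it in
products of binomial coefficients shows that $40!\,a\Nm(P)$ has integer coefficients.
By Gauss's lemma, the content of $\Nm(P)$ is the norm of the content ideal of $P$.
The latter ideal divides $\fv$.
\end{proof}

\begin{proposition}\label{divide}
Put $D'=2^{10}\,40!\,D/D_F$. Then $D'$ is an integer divisible by $\Nm\fb$ and by $[L:T]$.
In particular $\Delta D_F\ll D$.
\end{proposition}

\begin{proof}
For $\xi,\eta\in V$ we have
$(\gamma_i\xi,\gamma_j\eta)=-\tr(\gamma_i\gamma_jB(\xi,\eta))$.
Let $q\in\{1,2\}$, take $\xi_1,\dots,\xi_q\in T^\vee$, and put
$P_q=\det(B(\xi_a,\xi_b))$. The Gram determinant of the $qm$ vectors $\gamma_i\xi_a$ is then
\[ \pm D^q\Nm(P_q). \]
These vectors lie in $T$. So the determinant is an integer when $q=1$, and a multiple of
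$\Delta$ when $q=2$. We apply Lemma~\ref{gauss} to $P_q$, viewed as a
polynomial on $(T^\vee)^q$.

Let $\fs$ be the ideal generated by $B(L,L)$, or equivalently by $B(T^\vee,T^\vee)$.
An element $f\in F$ satisfies $fL\subset\Lambda$ if and only if $\tr(f\fs)\subset\Z$.
Hence $\fs=(\fb\fD)^{-1}$. The values of $P_1$ generate an ideal containing $2\fs$, so
\[ 40!\,2^mD/(D_F\Nm\fb)\in\Z. \]

The elements $\xi_1\wedge\xi_2$ generate $\bigwedge^2_{\cO_F}L$, so the values of $P_2$
generate the determinant ideal $\fv$ of $(L,B)$. The absolute discriminant of $L$
as a $\Z$-lattice is $D_F^2\Nm\fv$, and it is also $[L:\Lambda]^{-1}$.
Using \eqref{eq:indices} we obtain
\[ 40!\,D^2\Nm\fv/\Delta=40!\,\bigl(D/(D_F[L:T])\bigr)^2\in\Z. \]
Thus the rational number $D'/[L:T]$ has integral square, so it is an integer.
\end{proof}

\section{Fields of definition}\label{sec:fields}

To prove Theorem~\ref{C} we attach to $X$ an abelian extension of $E$ which is
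a field of definition up to bounded degree, and then we estimate its degree.

\subsection{The class field of a K3 surface of CM type}

Let $U$ be the $\Q$-torus with $U(\Q)=\{u\in E: u\bar u=1\}$. This is the group of
Hodge isometries of $V$. The elements of $U(\A_f)$ which preserve $T\otimes\hat\Z$ and
act trivially on $T^\vee/T$ form the compact open subgroup
\[ K=\prod_pK_p,\qquad K_p=U(\Q_p)\cap(1+J_p),\qquad J_p=J\otimes\Z_p. \]
Put $C=U(\Q)\backslash U(\A_f)/K$. By Hilbert's Theorem~90 the map
\[ \varphi\colon\A_{E,f}^\times\to U(\A_f),\qquad s\mapsto s/\bar s, \]
is surjective. Class field theory therefore gives a finite abelian extension $H/E$ with
$\Gal(H/E)=C$.

For $\tau\in\Aut(\C)$ let
$\tau_*\colon H^2(X,\hat\Z(1))\to H^2(X^\tau,\hat\Z(1))$ be the canonical isometry.
We need Rizov's main theorem of complex multiplication, which holds for all orders.
The sign convention for the Artin map is immaterial for us.

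\begin{theorem}[\cite{Ri}; see also \cite{V1}]\label{rizov}
Let $\tau\in\Aut(\C/E)$, and let $s\in\A_{E,f}^\times$ correspond to $\tau$ under
the Artin map. There is a Hodge isometry $\eta\colon V\to T(X^\tau)\otimes\Q$
such that $\tau_*=\eta\circ\varphi(s)$ on $V\otimes\A_f$.
\end{theorem}

The proof of the next proposition follows Valloni \cite{V2}.

\begin{proposition}\label{descent}
If $X$ has a model over a number field $k$, then $[kH:k]\ll1$.
Conversely, $X$ has a model over an extension of $H$ of bounded degree.
Hence $\delta(X)\asymp|C|$.
\end{proposition}

\begin{proof}
Finite subgroups of $\GL_{20}(\Z)$ have bounded order. So $k$ has an extension
$k'\supset E$ of bounded degree whose absolute Galois group acts trivially on $\NS(X)$.
For $\tau\in\Aut(\C/k')$ the model identifies $X^\tau$ with $X$, and $\tau_*$
acts trivially on $T^\vee/T\cong\NS(X)^\vee/\NS(X)$.
Theorem~\ref{rizov} gives $\varphi(s)\in U(\Q)K$, so $\tau$ fixes $H$. Thus $H\subset k'$.

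For the converse, let $K'\subset K$ be the subgroup acting trivially on $T/3T$,
and let $H'$ be its class field. Then $[H':H]\le|\GL_{20}(\F_3)|$.
For $\tau\in\Aut(\C/H')$, after changing $\eta$ by an element of $U(\Q)$, we have
$\tau_*=\eta\circ u$ on $V\otimes\A_f$ with $u\in K'$.
Extend $u$ by the identity on $\NS(X)$. It then preserves $H^2(X,\hat\Z(1))$, so
$\tau_*u^{-1}$ is an integral Hodge isometry $H^2(X,\Z(1))\to H^2(X^\tau,\Z(1))$.
It respects ample classes. By the Torelli theorem \cite[Chapter~7]{Hu} it comes from an
isomorphism $f_\tau\colon X\to X^\tau$, which agrees with $\tau_*$ on $\NS(X)$ and on $T/3T$.

This property determines $f_\tau$. Indeed, an automorphism of $X$ has finite order on $T$.
If it is trivial on $T/3T$ and $\NS(X)$, then it is trivial on cohomology and is the identity.
By uniqueness the $f_\tau$ satisfy the cocycle condition.
The cocycle is continuous: $X$ has a model over some number field \cite[Theorem~4]{PSS}, and
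$f_\tau$ is the identification given by that model whenever $\tau$ fixes a
finite extension splitting $\NS(X)$ and $T/3T$.
As $X$ is projective, Galois descent gives a model over~$H'$.
\end{proof}

\subsection{The degree of the class field}

Let $K^{\max}=\prod_pK_p^{\max}$, where $K_p^{\max}$ is the group of
elements of $U(\Q_p)$ which are units in $\cO_E\otimes\Z_p$.

\begin{lemma}\label{local}
Uniformly in $p$ we have $[K_p^{\max}:K_p]\asymp[\cO_E^-\otimes\Z_p:M\otimes\Z_p]$.
Both indices are $1$ if $p\nmid2D$.
\end{lemma}

\begin{proof}
Write $\cO=\cO_E\otimes\Z_p$ and $G=(1+J_p)\cap\cO^\times$.
Being a closed submonoid of a compact group, $G$ is a group.
The image of $J_p$ modulo the Jacobson radical of $\cO$ is a finite reduced ring,
so it is a product of at most $2m$ fields. For $x\in J_p$, the element $1+x$ is a unit
unless a component of the image of $x$ is $-1$. Hence $G$ occupies a proportion at least
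$2^{-2m}$ of $1+J_p$. The same argument applies to $\cO$, $\cO^+$ and $J_p^+$.
Comparing additive Haar measures gives
\[ [\cO^\times:G]\asymp[\cO:J_p],\qquad [(\cO^+)^\times:G^+]\asymp[\cO^+:J_p^+]. \]

The map $\varphi\colon\cO^\times\to K_p^{\max}$ has kernel $(\cO^+)^\times$ and sends
$G$ into $K_p$. Since $\varphi(u)=u^2$ for $u\in U(\Q_p)$, the quotients
$K_p^{\max}/\varphi(\cO^\times)$ and $K_p/\varphi(G)$ are killed by $2$.
They have order at most $2^{4m}$, because every closed subgroup of $\cO^\times$
is topologically generated by $4m$ elements. Therefore
\[ [K_p^{\max}:K_p]\asymp\frac{[\cO^\times:G]}{[(\cO^+)^\times:G^+]}
\asymp\frac{[\cO:J_p]}{[\cO^+:J_p^+]}\asymp[\cO^-:J_p^-]. \]
The last step uses $2J_p\subset J_p^+\oplus J_p^-\subset J_p$ and the same inclusions for $\cO$.

If $p\nmid2D$, then \eqref{eq:D} shows that $J_p^-=\cO^-$ and that $p$ is unramified in $E$.
So $\cO^-$ contains a unit $\gamma$, and $\cO=\gamma\cO^-\oplus\cO^-\subset J_p$.
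\end{proof}

\begin{proposition}\label{size}
We have $D^{1/2-\eps}\ll|C|\ll D^{1/2+\eps}$.
The extension $H/F$ is unramified at the finite primes not dividing $2D$.
\end{proposition}

\begin{proof}
The second statement follows from Lemma~\ref{local} and \eqref{eq:D}.
Let $C^{\max}=U(\Q)\backslash U(\A_f)/K^{\max}$.
The group $U(\Q)\cap K^{\max}$ consists of roots of unity and has bounded order.
Thus $|C|\asymp|C^{\max}|\,[K^{\max}:K]$.
By Lemma~\ref{local}, $[K^{\max}:K]$ equals $[\cO_E^-:M]$ up to a factor $O(D^\eps)$.

The map $\varphi$ identifies $C^{\max}$ with the quotient of $\Cl(E)$ by the classes of
conjugation-invariant ideals. These ideals are generated by the ideals of $F$ and the
$t\le m\,\omega(2D)$ primes ramified in $E/F$. The kernel of $\Cl(F)\to\Cl(E)$ has order at
most $2$ \cite[Theorem~10.3]{Wa}. Hence
\[ 2^{-t}h_E/h_F\le|C^{\max}|\le2h_E/h_F. \]
The regulators of $E$ and $F$ agree up to a bounded factor \cite[Proposition~4.16]{Wa}.
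The Brauer--Siegel theorem for fields of bounded degree, with $D_E\ll D^2$, now gives
\begin{equation}\label{eq:BS}
D^{-\eps}(D_E/D_F)^{1/2}\ll h_E/h_F\ll D^{\eps}(D_E/D_F)^{1/2}.
\end{equation}
We conclude by \eqref{eq:D}.
\end{proof}

Theorem~\ref{C} follows from Propositions \ref{descent} and~\ref{size}.

\section{Real places of fields of definition}\label{sec:real}

The aim of this section is the following inequality. Since $\Delta$ divides $D'$,
it contains the upper bound in Theorem~\ref{B}.

\begin{theorem}\label{real}
If $X$ has a model over a number field $k$, then $D'D_F^{1/10}\ll\nu(k)^{2+\eps}$.
\end{theorem}

We prove it by estimating the group of squares $C^2$ from both sides.
Note that $\varphi(\bar s)=\varphi(s)^{-1}$. It follows that $H/F$ is Galois, and that
every $\iota\in\Gal(H/F)$ which is non-trivial on $E$ satisfies
\begin{equation}\label{eq:dihedral}
\iota g\iota^{-1}=g^{-1}\qquad\text{for all }g\in C.
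\end{equation}

\begin{lemma}\label{places}
Let $k'$ be a number field containing $H$, and let $k_0$ be any subfield of $k'$. Then
$r_1(k_0)\,|C^2|\le[k':\Q]$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Galois closure of $k'$ over $\Q$, and let
$\mathcal I\subset\Gal(\Omega/\Q)$ be the conjugacy class of complex conjugation.
The proportion of elements of $\mathcal I$ that fix $k_0$ pointwise is $r_1(k_0)/[k_0:\Q]$.

As $E$ is a CM field, each $\iota\in\mathcal I$ induces the non-trivial automorphism of $E/F$.
So there is a restriction map $\mathcal I\to\Gal(H/F)$.
By \eqref{eq:dihedral}, conjugating $\iota$ by $g\in\Gal(\Omega/E)$ multiplies its restriction
by $(g|_H)^2$. The fibres over the points of a coset of $C^2$ thus have equal size, and
every fibre has at most $|\mathcal I|/|C^2|$ elements.

The automorphisms fixing $k_0$ have at most $[k':k_0]$ different restrictions to $k'$,
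hence to $H$. Therefore $r_1(k_0)/[k_0:\Q]\le[k':k_0]/|C^2|$.
\end{proof}

\begin{lemma}\label{quadratic}
The field $F$ has $\ll D^\eps h_2(F)$ extensions of degree at most $2$ which are unramified at the
finite primes not dividing $2D$. Moreover $|C/C^2|\ll D^\eps h_2(F)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of primes of $F$ dividing $2D$. Each such extension is $F(\sqrt x)$, where
$x$ has even valuation outside $S$. The group of these $x$ modulo squares is an extension of
$\Cl(\cO_{F,S})[2]$ by $\cO_{F,S}^\times/\cO_{F,S}^{\times2}$.
Its order is at most $2^{m+|S|}h_2(F)$, which proves the first statement.

By \eqref{eq:dihedral}, the group $\Gal(H/F)/C^2$ is generated by commuting involutions,
namely complex conjugation and the elements of $C/C^2$. So it has $2|C/C^2|$ characters
of order at most $2$. By Proposition~\ref{size} they define extensions of the kind just counted.
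\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
By \cite[Theorem~1.1]{BST} and the exponents stated after it, a number field $F$ of
degree $m$ satisfies $h_2(F)\ll D_F^{1/2-1/(2m)+\eps}$. (For $m=2$ this is genus theory.)
As $m\le10$, we have
\begin{equation}\label{eq:h2}
h_2(F)\ll D_F^{9/20+\eps}.
\end{equation}
Lemma~\ref{places} with $k'=kH$, together with Proposition~\ref{descent}, gives $|C^2|\ll\nu(k)$.
Proposition~\ref{size} and Lemma~\ref{quadratic} give $|C^2|\gg D^{1/2-\eps}D_F^{-9/20}$. Hence
\[ D'D_F^{1/10}\asymp D\,D_F^{-9/10}\ll\nu(k)^2D^{\eps}. \]
Since $D_F\ll D$, the left hand side is $\gg D^{1/10}$. Thus $D\ll\nu(k)^{21}$, and we can
replace $D^\eps$ by $\nu(k)^\eps$.
\end{proof}

\section{Counting K3 surfaces of CM type}\label{sec:count}

We count the surfaces with given $F$ and $D'$ by choosing in turn the field $E$,
the lattice $\Lambda$, its overlattice $T$, and the surface $X$.
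We begin with the last two choices.

\subsection{Integral overlattices}

\begin{lemma}\label{over}
Let $\Lambda$ be a $\Z_p$-lattice of rank at most $20$ with an integral symmetric
bilinear form. Suppose that $[\Lambda^\vee:\Lambda]=p^{s+j}>1$, where $s,j\ge0$.
The number of integral lattices $T\supset\Lambda$ with $[T:\Lambda]=p^j$ is
$\ll(1+j)^{20}p^\beta$, where
\[ \beta=j+\min(5s,s^2/2). \]
If the rank is at most $4$, one can take $\beta=s+j/2-1$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ has an orthogonal basis $e_1,\dots,e_d$. This is automatic for odd $p$.
For $p=2$, split $\Lambda$ into blocks of rank at most $2$ and pass to a diagonal sublattice
of index at most $2^{10}$. This changes $s$, $j$ and $\beta$ by bounded amounts.

Given $T$, choose a vector of $T$ and a coordinate with the largest possible denominator,
and put this coordinate last. Repeat with the sublattice on which this coordinate vanishes.
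After permuting the $e_i$, we obtain a basis of $T$ of the form
\[ v_i=p^{-t_i}e_i+x_i,\qquad x_i\in p^{-t_i}(\Z_pe_1+\dots+\Z_pe_{i-1}), \]
where $0\le t_1\le\dots\le t_d$ and $\sum t_i=j$.
There are $\ll(1+j)^{20}$ choices for the permutation and the $t_i$, and we fix one.
Write the valuation of $(e_i,e_i)$ as $s_i+t_i$. Then $s_i\ge0$, because
$T\subset\Lambda^\vee$, and $\sum s_i=s$.

Give $\Z_p$ measure $1$. We can change $x_i$ by any element of
$\Z_pv_1+\dots+\Z_pv_{i-1}$ without changing $T$. So each $T$ accounts for a set of
tuples $(x_1,\dots,x_d)$ of measure $\prod_{l<i}p^{t_l}$, where the product is over pairs.

Now fix $x_1,\dots,x_{i-1}$. The conditions $(v_i,v_l)=(x_i,v_l)\in\Z_p$ for $l<i$
confine $x_i$ to a $\Z_p$-module. Once the first $l-1$ coordinates of $x_i$ are known,
the $l$th condition puts the $l$th coordinate in a coset of $p^{-s_l}\Z_p$.
So this module has measure at most $\prod_{l=1}^{i-1}p^{\min(t_i,s_l)}$.
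If $t_i>s_i$, the condition $(v_i,v_i)\in\Z_p$ forces $(x_i,x_i)$ to be a given element of
order $p^{t_i-s_i}$ in $\Q_p/\Z_p$. Multiplication of $x_i$ by units preserves the module
and its measure, and moves this element to at least $p^{t_i-s_i}/8$ different elements.
Hence the condition holds on a proportion at most $8p^{s_i-t_i}$ of the module.
The number of lattices $T$ is therefore $\ll p^\alpha$, where
\[ \alpha=\sum_{l<i}\bigl(\min(t_i,s_l)-t_l\bigr)-\sum_i\max(t_i-s_i,0). \]

For an integer $y\ge1$ let $\mathcal S=\{i:s_i\ge y\}$ and $\mathcal T=\{i:t_i\ge y\}$.
Let $\sigma$, $\tau$ and $z$ be the sizes of $\mathcal S$, $\mathcal T$ and
$\mathcal S\cap\mathcal T$. As $y$ varies, the $\sigma$ sum to $s$ and the $\tau$ sum to $j$.
Since the $t_i$ are increasing, $\alpha$ is the sum over $y$ of
\[ \#\{(l,i)\in\mathcal S\times\mathcal T:l<i\}-\binom\tau2-(\tau-z)
\ \le\ \sigma\tau-\binom{\tau+1}2-\binom z2. \]
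Here we have discarded the $\binom{z+1}{2}$ pairs $l\ge i$ in $\mathcal S\cap\mathcal T$.
For any $r\ge d$ we have $z\ge\sigma+\tau-r$, so the right hand side is at most
\[ f_r=\begin{cases}
\sigma\tau-\binom{\tau+1}2&\text{if }\sigma+\tau\le r,\\[2pt]
\tau(r-\tau)-\binom{r-\sigma+1}2&\text{if }\sigma+\tau\ge r.
\end{cases} \]
It is also at most $\sigma\tau-\tau^2/2\le\sigma^2/2$, so $\alpha\le s^2/2$.

We claim that $f_{20}\le\tau+5\sigma$. If $\sigma+\tau\ge20$, put $u=20-\sigma$. Then
\[ f_{20}-\tau-5\sigma=\tau(19-\tau)+u(9-u)/2-100\le90+10-100=0. \]
If $\sigma+\tau\le20$, the difference is $\sigma(\tau-5)-\tau(\tau+3)/2$.
This is at most $0$ for $\tau\le5$. For $\tau>5$ it increases with $\sigma$, so the
first case applies. Summing over $y$ gives $\alpha\le j+5s$.

Finally, suppose that $d\le4$ and $(\sigma,\tau)\ne(0,0)$. Then $f_4\le\sigma+\tau/2-1$.
This is immediate for $\tau\le1$, while for $\tau\ge2$ both formulae give $f_4\le\sigma$.
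As $s+j>0$, summing over $y$ gives $\alpha\le s+j/2-1$.
\end{proof}

\subsection{Surfaces with a given transcendental lattice}

These surfaces are Fourier--Mukai partners. They are finite in number by \cite{BM} and are
counted by a formula in \cite{HLOY}. We need the following estimate.

\begin{lemma}\label{FM}
The number of K3 surfaces whose transcendental lattice is Hodge isometric to $T$ is
$\ll\Delta^{1/2+\eps}$. It is $1$ if $\rho\ge12$.
\end{lemma}

\begin{proof}
By the Torelli theorem it suffices to count the primitive embeddings of $T$ in the K3 lattice,
up to isometries of the latter. For $\rho\ge12$ there is only one \cite[Theorem~1.14.4]{Ni}.
In general they correspond to the isomorphism classes of even lattices of signature $(1,\rho-1)$
equipped with an anti-isometry from their discriminant form to that of $T$.
Any two such pairs are isomorphic over every $\Z_p$ \cite[\S\S1.6, 1.9]{Ni}.
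Writing $S=\NS(X)$, we must therefore bound the size of
\[ \rO(S_\Q)\backslash\rO(S\otimes\A_f)/\widetilde\rO, \]
where $\widetilde\rO\subset\rO(S\otimes\hat\Z)$ is the kernel of the action on $S^\vee/S$.
The group $\widetilde\rO$ contains a reflection at each $p\nmid2\Delta$. So we may replace
$\rO$ by $\rSO$, at the cost of a factor $2^{\omega(2\Delta)}$ and of
conjugating $\widetilde\rO$.

Suppose that $\rho\ge4$. By strong approximation \cite[\S104]{OM}, the spinor norm embeds the
double coset space in a quotient of $\A_f^\times/\Q^\times\A_f^{\times2}$ in which
$\Z_p^\times$ is trivial for all $p\nmid2\Delta$. Its size is $\ll2^{\omega(2\Delta)}$.

Suppose that $\rho=2$. Then $\rSO(S_\Q)$ is the norm one torus of the \'etale algebra
$E'=\Q[x]/(x^2-\Delta)$. Let $d$ be the discriminant of its maximal order.
The proof of Lemma~\ref{local} applies with $(S,E')$ in place of $(T,E)$.
The role of $M$ is played by $\bigwedge^2S=\Z x$. Hence $\widetilde\rO\cap\rSO$ has index
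$\ll(\Delta/d)^{1/2}\Delta^\eps$ in the maximal compact subgroup.
The double coset space of that subgroup is a quotient of $\Cl(E')$, via $\varphi$,
so it has size $\ll d^{1/2+\eps}$.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proposition}\label{count}
Fix a totally real field $F\subset\R$ of degree $m\le10$ and a positive integer $D'$.
The number of K3 surfaces of CM type with these invariants is
\[ \ll(D_FD')^\eps\,h_2(F)\,D_F^{1/2}\,(D')^\kappa/\rad(D'), \]
where $\kappa=61/10$. If $m\le2$, one can take $\kappa=3/2$.
\end{proposition}

\begin{proof}
The data determine $D\asymp D_FD'$. By Lemma~\ref{quadratic} there are
$\ll D^\eps h_2(F)$ possible fields $E\subset\C$. Fix one and identify $V$ with $E$.
This fixes the Hodge structure, and $B(x,y)=\lambda(x\bar y+\bar xy)$ for some $\lambda\in F^\times$.
We count the pairs $(\Lambda,\lambda)$ up to the equivalence
$(\Lambda,\lambda)\sim(x\Lambda,\lambda/x\bar x)$ for $x\in E^\times$.

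Like any $\cO_F$-lattice in a quadratic extension, $\Lambda$ is an invertible ideal of its
multiplier ring $R=\cO_F+\ff\cO_E$, where $\ff$ is an ideal of $\cO_F$.
Put $\fn=\lambda\Nm_{E/F}(\cO_E\Lambda)\fD$.
Locally on $F$, the module $L/\Lambda$ is presented by a generator of $\fn$ times the Gram
matrix of $x\bar y+\bar xy$ on $R$. The entries of this Gram matrix generate an ideal $\ft$
dividing $2$, and its determinant generates $\ff^2\fd$. Thus
\[ L/\Lambda\cong\cO_F/\fa\oplus\cO_F/\fb,\qquad
\fa=\fn\ft,\qquad \fa\mid\fb,\qquad \ff^2\fd=\ft^2\fb\fa^{-1}. \]
By Proposition~\ref{divide} there are $\ll D^\eps$ possibilities for $\fa$, $\fb$, $\ft$ and
the index $[L:T]$. We fix them. This determines $\ff$ and $\fn$, and also
$\Delta$ and $[T:\Lambda]$ by \eqref{eq:indices}.

The class of $\Lambda$ has a prescribed image under
$\Pic(R)\to\Cl(E)\to\Cl(F)$, where the second map is the norm.
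Both maps are surjective, the second by \cite[Theorem~10.1]{Wa}.
The kernel of the first has order at most
$|(\cO_E/\ff\cO_E)^\times|/|(\cO_F/\ff)^\times|\ll(\Nm\ff)^{1+\eps}$.
Given $\Lambda$, the element $\lambda$ is determined up to a unit, which leaves at most
$[\cO_F^\times:\cO_F^{\times2}]=2^m$ classes of pairs.
By \eqref{eq:BS}, the number of classes of pairs is
\begin{equation}\label{eq:pairs}
\ll D^\eps\bigl(D_F\Nm(\ff^2\fd)\bigr)^{1/2}
\ll D^\eps D_F^{1/2}\,\frac{\Nm\fb}{[L:\Lambda]^{1/2}}.
\end{equation}

It remains to choose $T$, which can be done one prime at a time, and then $X$.
Let $e$, $s$ and $j$ be the $p$-adic valuations of $D'$, $[L:T]$ and $[T:\Lambda]$.
Proposition~\ref{divide} and \eqref{eq:indices} give $j\le s\le e$, and $\Nm\fb$ has valuation at most $e$.
In particular, there is no choice at primes with $e=0$.
The factors $O((1+j)^{20})$ from Lemma~\ref{over} at the other primes multiply to $O(D^\eps)$.

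Lemma~\ref{FM} contributes $\Delta^{1/2}D^\eps$, and
$\Delta^{1/2}[L:\Lambda]^{-1/2}=[T:\Lambda]^{-1}$.
So for $e\geq1$ the last factor of \eqref{eq:pairs} and the choices of $T$ and $X$
together contribute a power of $p$ with exponent at most
\[ e+\min(5e,e^2/2)\le\tfrac{61}{10}e-1. \]
To check this inequality, use $e^2/2$ for $1\le e\le10$ and $5e$ for $e\ge10$.

If $m\le2$, then $T$ determines $X$. The exponent is $0$ when $s+j=0$, and otherwise is at most
\[ e-(s+j)/2+(s+j/2-1)\le\tfrac32e-1. \]
In all cases the exponent is at most $\kappa e-1$, as required.
\end{proof}

We have $\sum_{a\le Y}1/\rad(a)\ll Y^\eps$, since the Euler product for
$\sum_a a^{-\eps}/\rad(a)$ converges. So the number of surfaces with given $F$ and with $D'\le Y$ is
\begin{equation}\label{eq:sum}
\ll(D_FY)^\eps\,h_2(F)\,D_F^{1/2}\,Y^\kappa.
\end{equation}
By a theorem of Schmidt \cite{Schm}, there are $\ll Z^{(m+2)/4}\le Z^3$ number fields of
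degree $m\leq 10$ and absolute discriminant at most $Z$.

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{real} gives $D_F\ll n^{20+\eps}$ and $D'\ll n^{2+\eps}D_F^{-1/10}$.
By \eqref{eq:sum}, \eqref{eq:h2} and Schmidt's theorem, the number of surfaces is
\[ \ll n^{61/5+\eps}\sum_{D_F\ll n^{20+\eps}}D_F^{19/20-61/100}
\ll n^{61/5+20(3+34/100)+\eps}=n^{79+\eps}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{A1}]
Let $\theta$ have degree at most $n$ over $\Q^{\rm tr}$. A variety over $\Q^{\rm tr}(\theta)$
descends to $k=k_0(\theta)$ for some totally real number field $k_0$ containing the coefficients of
the minimal polynomial of $\theta$. Then $\nu(k)\le n$, so Theorem~\ref{A} gives the
statement for K3 surfaces. The Kummer surface of an abelian surface $A$ of CM type over $k$
is defined over $k$, has CM type, and determines the Hodge lattice $T(A)$.
This leaves finitely many possibilities for $A$ by \cite[Proposition~5.3]{BM}.
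\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{D}]
If $\delta(X)\le n$, then $D_FD'\ll n^{2+\eps}$ by Theorem~\ref{C}.
By \eqref{eq:sum} the number of surfaces is
\[ \ll n^{2\kappa+\eps}\sum_{D_F\ll n^{2+\eps}}h_2(F)D_F^{1/2-\kappa}. \]
For $\kappa=61/10$ the sum is bounded, by \eqref{eq:h2} and Schmidt's theorem.
In Picard rank at least $18$ we take $\kappa=3/2$ and sum over fields of degree at most $2$.
These are determined by their discriminants and satisfy $h_2(F)\ll D_F^\eps$,
so the sum is $\ll n^\eps$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The examples needed for Theorems \ref{B} and~\ref{D} are obtained by
modifying the cohomology lattice of a fixed surface at one prime.

\subsection{Modification at a split prime}

Fix a K3 surface $X$ of CM type, with notation as before, and put $\Gamma=H^2(X,\Z(1))$.
We shall use finitely many such $X$, so constants may depend on $X$.
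Let $p\nmid2D\Delta$ be a prime which splits completely in $E$.
Then $T\otimes\Z_p$ is unimodular, and it is stable under $\cO_E$ by the proof of
Lemma~\ref{local}. So it is an orthogonal sum of hyperbolic planes
$\langle e_i,f_i\rangle$, $1\le i\le m$, where the $e_i$ and $f_i$ are isotropic
eigenvectors for $E$ with $(e_i,f_i)=1$. The eigenvalues on the $e_i$ identify
$K_p^{\max}$ with $(\Z_p^\times)^m$.
By Witt cancellation $\NS(X)\otimes\Z_p$ is also a sum of hyperbolic planes
$\langle e_i,f_i\rangle$, $m<i\le11$.

The lattice $\bigoplus_{i\le11}\langle pe_i,f_i\rangle$ has dual
$\bigoplus_{i\le11}\langle e_i,p^{-1}f_i\rangle$. Its discriminant group is a split quadratic
space $A=A_T\oplus A_S$ of dimension $22$ over $\F_p$, where $A_T$ comes from the indices $i\le m$.
For a maximal isotropic subspace $W\subset A$, let $\Gamma_W\subset\Gamma\otimes\Q$ be the lattice
which equals $\Gamma$ away from $p$ and equals the preimage of $W$ at $p$.
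It is even and unimodular of signature $(3,19)$, and
\begin{equation}\label{eq:sandwich}
p\Gamma\subset\Gamma_W\subset p^{-1}\Gamma.
\end{equation}
By the surjectivity of the period map \cite[Chapter~7]{Hu}, $\Gamma_W$ with its induced Hodge
structure is the cohomology of a K3 surface $X_W$. The rational Hodge structure and its pairing are
unchanged, so $X_W$ is projective, of CM type, and of the same Picard rank as $X$.

The lattice $T(X_W)$ equals $T$ away from $p$, and at $p$ it is the preimage of $W\cap A_T$.
Hence $\Delta(X_W)=p^2\Delta$ if $\dim(W\cap A_T)=m-1$.
The group $K(X_W)$ differs from $K$ only at $p$, so Proposition~\ref{descent} gives
\begin{equation}\label{eq:degW}
\delta(X_W)\ll[K_p^{\max}:K_p(X_W)]\le p^m.
\end{equation}
The second inequality holds because the elements of $K_p^{\max}$ congruent to $1$ modulo $p$
act trivially on $A_T$.

\subsection{Optimality in Theorem~\ref{B}}

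For each even $\rho$ between $2$ and $20$, choose $X$ of CM type and Picard rank $\rho$,
which is possible by \cite{Ta}. Let $W$ be spanned by
\[ e_1+e_{m+1},\qquad p^{-1}(f_1-f_{m+1}),\qquad e_i\quad(i\ne1,m+1). \]
Then
\[ T(X_W)\otimes\Z_p=\langle pe_1,f_1\rangle\oplus\bigoplus_{2\le i\le m}\langle e_i,f_i\rangle. \]
So $K_p(X_W)$ consists of the elements whose eigenvalue on $e_1$ is $1$ modulo $p$,
and has index $p-1$. Thus $\delta(X_W)\ll p$, whereas $\Delta(X_W)\ge p^2$.
Letting $p$ tend to infinity completes the proof of Theorem~\ref{B}.

\subsection{The lower bounds in Theorem~\ref{D}}

Kond\=o \cite{Ko} constructed a K3 surface $X$ whose N\'eron--Severi lattice is a hyperbolic plane,
with an automorphism acting on $H^{2,0}$ by a primitive $66$th root of unity.
Since $\Q(\zeta_{66})$ has degree $20$, this surface has CM type, with $m=10$ and $\Delta=1$.

The space $A$ has $\prod_{i=0}^{10}(p^i+1)$ maximal isotropic subspaces.
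The plane $A_S$ has two isotropic lines, and each lies in $\prod_{i=0}^{9}(p^i+1)$ of them.
So at least $p^{55}$ subspaces $W$ satisfy $W\cap A_S=0$.
For these, $W\cap A_T=(W+A_S)^\perp$ has dimension $9$, so $\Delta(X_W)=p^2$.
In particular, different primes give different surfaces.

For a fixed $p$, each isomorphism class occurs for boundedly many $W$.
Indeed, an isomorphism $X_W\cong X_{W'}$ gives a Hodge isometry
\[ g=(u,g')\in U(\Q)\times\rO(\NS(X)_\Q) \]
with $g\Gamma_W=\Gamma_{W'}$. It preserves $\Gamma[1/p]$, and
$p^2g\Gamma\subset\Gamma$ by \eqref{eq:sandwich}.
Thus $u$ is a unit outside $p$ and, since $u\bar u=1$, its valuations above $p$ lie between $-2$ and $2$.
These valuations determine $u$ up to a root of unity.
Up to exchanging the two isotropic lines, $g'$ is ${\rm diag}(t,t^{-1})$ with
$t=\pm p^a$ and $|a|\le2$. Hence the number of possible $g$ is bounded.

By \eqref{eq:degW} there is a constant $c>0$ such that $\delta(X_W)\le n$ whenever
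$p\le cn^{1/10}$. The prime number theorem in arithmetic progressions now gives, for large $n$,
\[ \mathcal N(n)\gg\sum_{\substack{p\le cn^{1/10},\ p\nmid D\\ p\equiv1\bmod 66}}p^{55}
\gg\frac{n^{28/5}}{\log n}. \]
For bounded $n$ it suffices to note that the Fermat quartic has CM type and is defined over $\Q$.

Finally, every even positive definite lattice of rank $2$ is the transcendental lattice of a
K3 surface of Picard rank $20$ \cite{SI}. Counting reduced forms shows that $\gg Y^{3/2}$
of these lattices have discriminant at most $Y$. For these surfaces $D=\Delta$, so
$\delta\ll Y^{1/2+\eps}$ by Theorem~\ref{C}. This gives $\gg n^{3-\eps}$ surfaces of
Picard rank $20$ with $\delta\le n$, and completes the proof of Theorem~\ref{D}.

\end{document}
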